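\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\epsilon}
\begin{document}

\title{\bf Invariance of white noise for the periodic dispersion generalized Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $u_t=\partial_x|D|^\alpha u+\partial_x(u^2)$ on the circle is shown to have global solutions for white noise data if $3/2<\alpha\le2$. They are the limits of the frequency truncated dynamics and define a flow which preserves white noise. This extends the known result for the KdV equation ($\alpha=2$) to dispersions for which no integrable structure is available. For $5/3<\alpha\le2$ we also prove deterministic local well-posedness in the spaces $\widehat{H^{-s,1}}$ with norm $\sup_k|k|^{-s}|\widehat{u_0}(k)|$, for small $s\ge0$. The range $1<\alpha\le3/2$ remains open.
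\end{abstract}

\section{Introduction and main results}

We are concerned with the periodic Cauchy problem
\begin{equation}\label{eq}
u_t=\partial_x|D|^\alpha u+\partial_x(u^2),\qquad u(0)=u_0,
\end{equation}
for a real-valued $u$ of mean zero on $\T\times\R$, where $\T=\R/2\pi\mathbb Z$ and $|D|=(-\partial_x^2)^{1/2}$. We write $u=\sum_{k\ne0}u_ke^{ikx}$ and $\omega(k)=k|k|^\alpha$.

This family connects the Benjamin--Ono equation ($\alpha=1$) with the KdV equation ($\alpha=2$). Every member is Hamiltonian and conserves $\int u^2dx$. One therefore expects it to preserve the law $\mu$ of white noise
$$u_0=\sum_{k\ne0}g_ke^{ikx},$$
where $g_1,g_2,\dots$ are independent standard complex Gaussians and $g_{-k}=\overline{g_k}$. For KdV this was proved by Quastel and Valk\'o \cite{QV}, using \cite{KT}, and by Oh \cite{O}; see also \cite{OQV}, \cite{KMV}. For $1<\alpha<2$ the question lies far below the existing theory. White noise belongs to $H^\sigma$ only for $\sigma<-1/2$, whereas the published well-posedness results on the circle known to us need at least $u_0\in L^2$ \cite{MV}, \cite{S}.

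Scaling gives no reason for this restriction. On the line the equation is invariant under $u\mapsto\lambda^\alpha u(\lambda x,\lambda^{\alpha+1}t)$. The critical Sobolev exponent is thus $1/2-\alpha$, which is below $-1/2$ for every $\alpha>1$.

A similar gap occurs for the one-dimensional Zakharov system. There Pecher \cite{P}, building on Gr\"unrock's version \cite{G} of the Fourier restriction norm method \cite{B1}, got beyond the $L^2$ theory by measuring Fourier transforms in $L^{r'}$ with $r'>2$, both in the frequency and in the modulation. The data space $\widehat{H^{l,r}}$ then scales like $H^{l-1/r+1/2}$, and H\"older's inequality reduces the nonlinear estimates to the supremum of an integral of the weights. We apply this idea to (\ref{eq}) at the endpoint $r=1$. Our data space is given by
$$\|u_0\|_{\widehat{H^{-s,1}}}=\sup_{k\neq0}|k|^{-s}|u_{0,k}|.$$
For $s>0$ it contains white noise almost surely.

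The solution spaces are built from two norms in the time variable. Fix a small $\e>0$. For a locally finite complex measure $\m$ on $\R$ let
$$\|\m\|_A=\int\langle\tau\rangle^\e d|\m|,\qquad
\|\m\|_P=\sup_{|J|\ge1}|J|^{3\e-1}\int_J\langle\tau\rangle^{-\e}d|\m|,$$
where $J$ runs through intervals. We say that $\m$ represents a distribution $f$ on $I=[0,\delta]$, $\delta\le1$, if $f(t)=\int e^{it\tau}d\m(\tau)$ in the interior of $I$. The norms $\|f\|_A$ and $\|f\|_P$ are the infima over such $\m$. Up to powers of order $\e$ they are the $L^1$ and $L^\infty$ norms of the Fourier transform. We estimate each Fourier coefficient in $A$ and its time derivative in $P$.

The main obstacle is a shift $\Theta_k(u)$ in the frequency of the $k$-th mode. It depends on the moduli of all modes and has order $|k|^{2-\alpha}$, so for $\alpha<2$ it is not an error term. We replace it by a prescribed function of time, solve the modified equation by contraction, and recover (\ref{eq}) by a second fixed point argument for the prescribed function. For $\alpha>5/3$ the last step is deterministic. For $\alpha>3/2$ we use that the modified equation preserves $\mu$ for \emph{every} prescribed function, and that its solution depends holomorphically on that function. This turns a bound for single solutions into a Lipschitz estimate.

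Several tools are taken from earlier work. We use differentiation by parts as in \cite{BIT} and an ansatz of paracontrolled type \cite{GIP}. Data-dependent phases appear in \cite{TT}, and for white noise in \cite{OTW}. The passage to all times is Bourgain's argument \cite{B2}.

Let $\chi\in C_0^\infty(\R)$ be even with $0\le\chi\le1$ and $\chi(0)=1$. Put $\chi_k=\chi(k/N)$ and let $\chi_N(D)$ be the corresponding multiplier. We denote by $u^N$ the global solution of
\begin{equation}\label{trunc}
u_t=\partial_x|D|^\alpha u+\partial_x\chi_N(D)\big(\chi_N(D)u\big)^2,\qquad u(0)=u_0.
\end{equation}
Let $\Pi_n$ be the projection to $|k|\le n$. We call $u\in C^0_tH^\sigma$ a \emph{solution} of (\ref{eq}) if for every $k$, locally uniformly in $t$,
\begin{equation}\label{sol}
u_k(t)=e^{it\omega(k)}u_{0,k}+ik\lim_{n\to\infty}\int_0^te^{i(t-t')\omega(k)}\big((\Pi_nu(t'))^2\big)_k\,dt'.
\end{equation}

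\begin{theorem}\label{T1}
Let $5/3<\alpha\le2$. There are $s_0,C>0$ with the following property. Let $0\le s\le s_0$, $\sigma<-\frac12-s$, $R\ge2$ and $T=R^{-C}$. If $\|u_0\|_{\widehat{H^{-s,1}}}\le R$, then $u^N$ converges in $C^0([-T,T],H^\sigma)$ to a solution $u$ of (\ref{eq}), and $|u_k(t)|\le|u_{0,k}|+1$. The map $u_0\mapsto u$ is the unique extension of the solution map for smooth data which is continuous on this ball in the topology of $H^\sigma$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{T2}
Let $3/2<\alpha\le2$ and let $u_0$ have law $\mu$. For all $T>0$ and $\sigma<-\frac12$ the solutions $u^N$ converge in probability in $C^0([-T,T],H^\sigma)$. The limit $u(t)=S_tu_0$ does not depend on $\chi$ and is almost surely a global solution of (\ref{eq}). Each $S_t$ preserves $\mu$, and for all $t,t'$ we have $S_tS_{t'}=S_{t+t'}$ almost everywhere.
\end{theorem}

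Section 3 contains the estimates and the solution of the modified equation. The theorems are proved in Sections 4 and 5.

{\bf Remark:} For $\alpha>5/3$, Theorem \ref{T1} shows that the smooth solutions with mollified white noise data converge to the same limit on a random time interval. For $3/2<\alpha\le5/3$ we treat only the approximation (\ref{trunc}). We prove nothing for $1<\alpha\le3/2$.

We write $\langle\tau\rangle=1+|\tau|$. The symbol $M^{a+}$ stands for $M^{a+C\e}$ with an absolute constant $C$.

\section{Comparison with earlier results}

\begin{itemize}
\item On the circle, Molinet and Vento \cite{MV} proved well-posedness in $H^\sigma$ for $\sigma\ge1-\alpha/2$, and Schippa \cite{S} proved global well-posedness in $L^2$ for $\alpha>3/2$. The spaces in Theorem \ref{T1} contain $H^{-s}$ and all finite measures of mean zero. They scale like $H^{-1/2-s}$, a gain of more than half a derivative when $s>0$.
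\item On the line, Picard iteration fails in every Sobolev space for $\alpha<2$ \cite{MST}. Well-posedness holds in $L^2$ \cite{HIKK} and, by Ai and Liu \cite{AL}, in $H^\sigma$ for $\sigma>\frac34(1-\alpha)$. This bound is below $-1/2$ only for $\alpha>5/3$, and the proofs use dispersive effects which are absent on the circle.
\item For $\alpha=2$ our theorems are not new. Well-posedness in $\widehat{H^{-s,1}}$ was obtained by Kappeler and Molnar \cite{KM} with Birkhoff coordinates, after Bourgain's result for small measures \cite{B3}. Closest to our method is Oh's proof \cite{O} of the invariance of $\mu$, which uses spaces of Fourier--Lebesgue type. It relies on the square root of the resonance function compensating a full derivative. This fails for all $\alpha<2$.
\item White noise dynamics have also been constructed for the fourth order \cite{OTW} and the usual \cite{W} cubic Schr\"odinger equation. Their nonlinearities contain no derivative.
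\end{itemize}

The two thresholds arise as follows. After the normal form, the modulus of the $k$-th mode changes by about $|k|^{3-2\alpha}$, which decays for $\alpha>3/2$. Summing these changes without cancellation, the shift $\Theta_k$ changes by $|k|^{2-\alpha}|k|^{3-2\alpha}$, which decays for $\alpha>5/3$. For white noise the shift fluctuates only by $|k|^{3/2-\alpha}$, and Section 5 makes use of this.

\section{Nonlinear estimates}

Let $\nu=\alpha-3/2>0$. We fix $0<\gamma\le\nu/20$, with $4\gamma<3\alpha-5$ in the case of Theorem \ref{T1}. Then we choose $\e$ small compared with $\gamma$ and put $s_0=\nu\e/4$. Implicit constants may depend on these numbers and on $\chi$, but not on $N$, $\delta$ or the parameters $K,R$ below.

\begin{lemma}\label{time}
The following estimates hold on $I$.
\begin{enumerate}
\item[(a)] $\|fg\|_A\le\|f\|_A\|g\|_A$, \ $\|fg\|_P\le\|f\|_A\|g\|_P$, \ $\|e^{i\lambda t}\|_A\le\langle\lambda\rangle^\e$.
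\item[(b)] $\|f\|_P\lesssim\|f\|_{L^2(I)}\le\delta^{1/2}\|f\|_A$.
\item[(c)] $\|f\|_A\lesssim|f(0)|+\|\dot f\|_P$.
\item[(d)] If $\Lambda\ge1$ and $b=\Lambda\|f\|_A+\|\dot f\|_P$, then $f$ is represented by a measure $\m$ with $\|(\Lambda+|\tau|)\m\|_P\lesssim b$.
\end{enumerate}
\end{lemma}

{\bf Proof:} (a) follows from $\langle\tau_1+\tau_2\rangle\le\langle\tau_1\rangle\langle\tau_2\rangle$. Mollification shows that the products do not depend on the representing measures and obey the Leibniz rule. For (b) apply Cauchy--Schwarz and Plancherel to $1_If$. A dyadic decomposition gives, for any measure $\mathfrak n$,
\begin{equation}\label{dy}
\int\langle\tau\rangle^{\e-1}d|\mathfrak n|\lesssim\|\mathfrak n\|_P,\qquad
\int\frac{d|\mathfrak n|}{\Lambda+|\tau|}\lesssim\Lambda^{-2\e}\|\mathfrak n\|_P .
\end{equation}
Since $\|(e^{it\tau}-1)/\tau\|_A\lesssim\langle\tau\rangle^{\e-1}$, this proves (c).

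For (d) let $\mathfrak n$ represent $\Lambda f+\dot f$ with $\|\mathfrak n\|_P\le2b$. The function represented by $\mathfrak n/(\Lambda+i\tau)$ differs from $f$ on $I$ by $\beta e^{-\Lambda|t|}$, and $|\beta|\lesssim b\Lambda^{-2\e}$ by (\ref{dy}). The function $e^{-\Lambda|t|}$ is represented by $\pi^{-1}\Lambda(\Lambda^2+\tau^2)^{-1}d\tau$. After multiplication by $\Lambda+|\tau|$ this measure has $P$-norm $O(\Lambda^{2\e})$. $\Box$

\medskip
For $k=k_1+k_2$ and $k=k_1+k_2+k_3$, respectively, let
$$\Omega(k_1,k_2)=\omega(k)-\omega(k_1)-\omega(k_2),\qquad \Phi=\omega(k_1)+\omega(k_2)+\omega(k_3)-\omega(k).$$
We also define
$$\rho(k,l)=\frac{kl(k-l)}{\Omega(l,k-l)},\qquad q(k,l)=\rho(k,l)\chi_k^2\chi_l^2\chi_{k-l}^2,\qquad c(k,l)=\frac4l\big(q(k,l)-q(k,-l)\big).$$

\begin{lemma}\label{res}
Let $M$ be the largest modulus of the frequencies involved.
\begin{enumerate}
\item[(a)] $\rho$ extends continuously to $\R^2\setminus\{0\}$, and $|\Omega(k_1,k_2)|\sim|k_1k_2k|M^{\alpha-2}$.
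\item[(b)] $|\Phi|\gtrsim|k-k_1||k-k_2||k-k_3|M^{\alpha-2}$. For fixed $k$, the sum of $|\Phi|^{-1}$ over the triples of size $\sim M$ with all $k_j\ne k$ is $O(M^{1-\alpha+})$.
\item[(c)] $c(k,l)$ is real and odd in $k$. For $k,l\ge1$ we have $|c(k,l)|\lesssim kM^{-\alpha}$ and $|c(k+1,l)-c(k,l)|\lesssim M^{-\alpha}$.
\end{enumerate}
\end{lemma}

{\bf Proof:} The function $\rho$ is even, homogeneous of degree $2-\alpha$, and symmetric in $l,k-l,-k$. It is positive where these three numbers are nonzero, because $\omega$ is strictly superadditive on $(0,\infty)$. For $|l|\le|k|/2$,
$$\frac1{\rho(k,l)}=\frac1{k(k-l)}\Big(\int_0^1\omega'(k-yl)\,dy-|l|^\alpha\Big)>0.$$
Hence $\rho$ is positive and $C^1$ on $\R^2\setminus\{0\}$, and $\partial_k\partial_l\rho$ is continuous for $|l|\le|k|/2$. This gives (a).

It also gives $|\nabla q|\lesssim M^{1-\alpha}$, and $|\partial_k\partial_lq|\lesssim M^{-\alpha}$ for $|l|\le|k|/2$, since $M\lesssim N$ on the support of $q$. Now (c) follows from the mean value theorem, applied in $l$ if $l\le k/2$ and in $k$ otherwise. In the second case we use $q(k,-l)=q(-k,l)$.

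Let $a_j=(k-k_j)/2$. As $\omega$ is odd,
$$-2\Phi=\int_{-a_1}^{a_1}\int_{-a_2}^{a_2}\int_{-a_3}^{a_3}\omega'''(x+y+z)\,dz\,dy\,dx,\qquad\omega'''(\xi)=(\alpha+1)\alpha(\alpha-1)|\xi|^{\alpha-2}.$$
This proves the lower bound in (b). The largest $|a_j|$ is comparable to $M$, and we sum over the other two. $\Box$

\medskip
We consider pairs $(w,z)$ of sequences of functions on $I$, indexed by $k\ne0$, with the norm
$$\|(w,z)\|_X=\sup_k\max\Big(\frac{\|w_k\|_A}{|k|^{\e/2}},\frac{\|\dot w_k\|_P}{|k|^{2-\alpha+\gamma}},\frac{\|z_k\|_A}{|k|^{1-\alpha+\gamma}},\frac{\|\dot z_k\|_P}{|k|^{1+\gamma}}\Big).$$
We always put $v=w+z$. On the unit ball, $\|v_k\|_A\lesssim|k|^{\e/2}$ and $\|\dot v_k\|_P\lesssim|k|^{1+\gamma}$. All estimates below remain valid if the factors come from different elements of the unit ball, so they also apply to differences.

The next lemma takes the place of the H\"older estimate in \cite{P}. A sum of about $M$ products costs no more in $P$ than a single one.

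\begin{lemma}\label{pair}
Let $\|(w,z)\|_X\le1$, $m\ne0$ and $|a_l|\le1$. Suppose that $a_l=0$ unless $l\ne0,m$ and $\max(|l|,|m-l|)\sim M$. Then
\begin{equation}\label{ww}
\Big\|\sum_la_le^{-it\Omega(l,m-l)}w_lw_{m-l}\Big\|_P\lesssim M^{-\nu\e}.
\end{equation}
If moreover $a_l=0$ unless $|l|\le|m-l|/2$, then
\begin{equation}\label{vw}
\Big\|\sum_la_le^{-it\Omega(l,m-l)}v_lw_{m-l}\Big\|_P\lesssim M^{0+}.
\end{equation}
\end{lemma}

{\bf Proof:} We may assume that $M$ is large and that all $l$ lie on one side of $m/2$. The phase $\phi_l=-\Omega(l,m-l)$ has $l$-derivative $(\alpha+1)(|l|^\alpha-|m-l|^\alpha)$. So the $\phi_l$ are $\Lambda'$-separated, with $\Lambda'\sim M^{\alpha-1}$ in (\ref{ww}) and $\Lambda'\sim M^\alpha$ in (\ref{vw}). We have $|\phi_l|\gtrsim M^\alpha$, and we may decrease $\Lambda'$ by a constant factor so that $|\phi_l|\ge4\Lambda'$.

Apply Lemma \ref{time}(d) to the $l$-th product, with $\Lambda=M^{1/2}$ in (\ref{ww}) and $\Lambda=M^{3/2}$ in (\ref{vw}). With $b=\Lambda M^\e$ we obtain measures $\m_l$ such that
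$$|\m_l|(\R)\lesssim b,\qquad|\m_l|(J)\lesssim b|J|^{1-3\e}\big(\Lambda+{\rm dist}(0,J)\big)^{\e-1}\quad\mbox{for }|J|\ge1.$$
We have to bound $|J|^{3\e-1}\sum_l\int_J\langle\tau\rangle^{-\e}d|\m_l|(\tau-\phi_l)$.

{\bf Case 1:} ${\rm dist}(\phi_l,J)\ge\Lambda'$. These terms contribute at most a constant times $b\sum_{1\le j\lesssim M}(j\Lambda')^{\e-1}\lesssim bM^{0+}/\Lambda'$.

{\bf Case 2:} ${\rm dist}(\phi_l,J)<\Lambda'\le|J|$. The number of such $l$ is at most a constant times
$$\min(|J|/\Lambda',M)\le(|J|/\Lambda')^{1-3\e}M^{3\e}.$$
Using the total mass of $\m_l$ we get the same bound.

{\bf Case 3:} ${\rm dist}(\phi_l,J)<\Lambda'$ and $|J|<\Lambda'$. There are $O(1)$ such $l$, and $|\tau|\gtrsim M^\alpha$ on $J$. The contribution is $O(b\Lambda^{\e-1}M^{-\alpha\e})$.

For both sums $b/\Lambda'\lesssim M^{-\nu+}$. The bound in Case 3 equals $M^{-\nu\e}$ for (\ref{ww}) and is $M^{0+}$ for (\ref{vw}). $\Box$

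\medskip
We now transform the equation. For $v_k=e^{-it\omega(k)}u_k$, equation (\ref{trunc}) reads $\dot v=\cN(v,v)$, where
$$\cN(f,g)_k=ik\sum_{k_1+k_2=k}\chi_k\chi_{k_1}\chi_{k_2}e^{-it\Omega(k_1,k_2)}f_{k_1}g_{k_2}.$$
Let $B$ be the same expression with $ik$ replaced by $-k/\Omega(k_1,k_2)$. Then
$$\partial_tB(f,g)=\cN(f,g)+B(\dot f,g)+B(f,\dot g).$$
The frequency shift is
$$\Theta_k(v)=\sum_{l\ge1}c(k,l)v_lv_{-l}=\sum_{l\ne0}\frac{4q(k,l)}l\,v_lv_{-l}.$$
All these sums are finite. Given a constant sequence $\Theta^0$ and a time-dependent sequence $\theta$, both odd in $k$, the modified equation is
\begin{equation}\label{mod}
\dot v=\cN(v,v)+i\big(\Theta^0+\theta-\Theta(v)\big)v,\qquad v(0)=u_0,
\end{equation}
with the last product taken coefficientwise. It reduces to (\ref{trunc}) if $\theta=\Theta(v)-\Theta^0$. We allow complex $\theta$, so we do not assume $v_{-k}=\overline{v_k}$.

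Let $K\geq1$. A subscript $\cO$ restricts a sum to the pairs with $\max(|k|,|k_1|,|k_2|)\le K$. Among the other pairs, $\cL$ denotes those with $|k_1|\le|k_2|/10$ and $\cH$ those with $|k_2|/10<|k_1|<10|k_2|$. Thus $\cN(v,v)=\cN_\cO(v,v)+2\cN_\cL(v,v)+\cN_\cH(v,v)$. For $(w,z)\in X$ put
\begin{align*}
Z&=2B_\cL(v,w)+B_\cH(w,w),& Q&=2\cN_\cL(v,w)+\cN_\cH(w,w),\\
Y&=2B_\cL(v,\dot w)+2B_\cH(w,\dot w),& Y'&=\dot w+2B_\cL(\dot v,w)+Y .
\end{align*}
Then $\dot Z=Q+2B_\cL(\dot v,w)+Y$. We look for solutions with $z=Z$, in which case $\dot v=Q+Y'$. Subtracting $\dot Z$ from (\ref{mod}) produces the cubic expression
$$\cC=2\cN_\cL(v,Z)+2\cN_\cH(w,Z)-2B_\cL(Q,w).$$
It is a sum of terms $a\,e^{it\Phi}f_{k_1}g_{k_2}h_{k_3}$ with $f,g,h\in\{v,w\}$. Here $(k_2,k_3)$ is the pair belonging to the inner operator, so $k_2+k_3\ne0$ and $k_1\ne k$. Let $\cC^{res}$ consist of the terms with $k_2=k$ or $k_3=k$, and let $\cC^{nr}$ be the rest. For $z=Z$, equation (\ref{mod}) is equivalent to
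\begin{equation}\label{weq}
\dot w=i(\Theta^0+\theta)(w+Z)+\cC^{nr}+E,\qquad w(0)=u_0-Z(0),
\end{equation}
where
$$E=\cN_\cO(v,v)+\cN_\cH(Z,Z)-Y-2B_\cL(Y',w)+\cC^{res}-i\Theta(v)v.$$
Finally we write $\cC^{nr}=\dot Z'+E'$ with
$$Z'=\sum\frac a{i\Phi}e^{it\Phi}f_{k_1}g_{k_2}h_{k_3},\qquad E'=-\sum\frac a{i\Phi}e^{it\Phi}\partial_t(f_{k_1}g_{k_2}h_{k_3}),$$
both sums being over the terms of $\cC^{nr}$.

\begin{prop}\label{est}
Let $\|(w,z)\|_X\le1$ and $\zeta=K^{-\nu\e}+\delta^{1/2}K^4$. Then
\begin{align*}
\|Z_k\|_A+\|Z'_k\|_A&\lesssim\zeta|k|^{1-\alpha+\gamma},&\|\dot Z_k\|_P&\lesssim\zeta|k|^{1+\gamma},\\
\|E_k\|_P+\|E'_k\|_P&\lesssim\zeta|k|^{3-2\alpha+2\gamma},&\|\cC^{nr}_k\|_P&\lesssim\zeta|k|^{2-\alpha+\gamma}.
\end{align*}
For $n\ge4K$, the terms containing a frequency larger than $n$ obey these bounds with $n^{-\nu\e}$ in place of $\zeta$. Here $\cC^{res}-i\Theta(v)v$ is understood after the cancellation made in the proof.
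\end{prop}

{\bf Proof:} The term $\cN_\cO(v,v)$ is covered by Lemma \ref{time}(b). We split the other expressions into blocks according to the dyadic size $M$ of the largest frequency in them, so that $M\gtrsim\max(|k|,K)$. By summation over $M$ it suffices to prove these bounds for one block:
\begin{align*}
\|Z_k\|_A+\|Z'_k\|_A&\lesssim M^{1-\alpha+},&\|\dot Z_k\|_P&\lesssim|k|^{1+\gamma/2}M^{-\nu\e},\\
\|E_k\|_P+\|E'_k\|_P&\lesssim M^{3-2\alpha+\gamma+},&\|\cC^{nr}_k\|_P&\lesssim|k|^{2-\alpha+\gamma/2}M^{-\nu\e}.
\end{align*}
Products are estimated by Lemma \ref{time}(a). Each phase factor and each logarithm costs at most $M^{0+}$. Restrictions on the frequencies are absorbed into the weights $a_l$ of Lemma \ref{pair}.

\medskip
{\bf The quadratic terms.} By Lemma \ref{res}(a) the symbol of $B$ is $O(M^{1-\alpha}/|k_1|)$ on $\cL$, where $M\sim|k|$. On $\cH$ it is $O(M^{-\alpha})$. The triangle inequality gives
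$$\|Z_k\|_A\lesssim M^{1-\alpha+},\qquad\|B_\cL(\dot v,w)_k\|_P\lesssim M^{2-\alpha+\gamma+},\qquad\|Y_k\|_P\lesssim M^{3-2\alpha+\gamma+}.$$
Lemma \ref{pair} gives
\begin{equation}\label{Q}
\|B_\cH(w,w)_k\|_P\lesssim M^{-\alpha},\qquad\|Q_k\|_P\lesssim|k|^{1+}M^{-\nu\e}.
\end{equation}
This settles $Z$, $\dot Z$ and $Y$.

The first two terms of $Y'_l$ are $O(|l|^{2-\alpha+\gamma+})$ in $P$. They contribute
$$|k|^{1-\alpha+}\sum_{0<|l|\le|k|}|l|^{1-\alpha+\gamma+}\lesssim|k|^{3-2\alpha+\gamma+}$$
to $B_\cL(Y',w)$, and here $M\sim|k|$. The contribution of $Y$ is also $O(M^{3-2\alpha+\gamma+})$.

\medskip
{\bf The term $\cN_\cH(Z,Z)$.} Let the two factors $Z$ have frequencies of size $M_0\gtrsim|k|$. Suppose that one of them is $B_\cH(w,w)$. We estimate it in $P$ and the other factor in $A$. If their blocks have sizes $M_1,M_2\gtrsim M_0$, the result is
$$|k|M_0M_1^{-\alpha}M_2^{1-\alpha}M^{0+}\lesssim M^{3-2\alpha+}.$$
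If both factors come from $B_\cL(v,w)$, then $M_0\sim M$. Fix the frequencies $l,l'$ of the two factors $v$. For $l+l'\ne k$ apply (\ref{ww}) to the two factors $w$. For $l+l'=k$ use the triangle inequality. We obtain
$$|k|M^{2-2\alpha+}\sum_{0<|l|,|l'|\lesssim M}\frac{1+M\,1_{\{l+l'=k\}}}{|l||l'|}\lesssim M^{3-2\alpha+}.$$

{\bf The terms $\cC^{nr}$, $Z'$ and $E'$.} We always have $\|\partial_t(f_{k_1}g_{k_2}h_{k_3})\|_P\lesssim M^{1+\gamma+}$. Hence the bound $\sum|a/\Phi|\lesssim M^{2-2\alpha+}$ is sufficient for both $Z'$ and $E'$.

{\bf Case 1:} The inner operator is $B_\cL$. Then $|k_3|\sim|k-k_1|\sim M$ and $|a|\lesssim|k|M^{1-\alpha}/|k_2|$. Fix $k_2\ne k$ and sum over the pair $(k_1,k_3)$. If the outer operator is $\cN_\cH$ we use (\ref{ww}). If it is $\cN_\cL$, then $|k_1|\le|k_3|/2$ and we use (\ref{vw}). Summing over $k_2$ gives $\|\cC^{nr}_k\|_P\lesssim|k|M^{1-\alpha+}$. By Lemma \ref{res}(b),
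$$\sum\frac{|a|}{|\Phi|}\lesssim\sum_{k_2,k_3}\frac{|k|M^{2-2\alpha}}{|k_2||k-k_2||k-k_3|}\lesssim M^{2-2\alpha+}.$$

{\bf Case 2:} The inner operator is $B_\cH$. Then $|k_2|\sim|k_3|\sim M$ and $|a|\lesssim|k|M^{-\alpha}$. Applying (\ref{ww}) for each of the $O(M)$ values of $k_1$ gives $\|\cC^{nr}_k\|_P\lesssim|k|M^{1-\alpha+}$. Lemma \ref{res}(b) gives $\sum|a/\Phi|\lesssim|k|M^{1-2\alpha+}$.

{\bf Case 3:} The term $B_\cL(Q,w)$. Here $|k_1|\sim|k|$ and $|a|\lesssim|k|^{1-\alpha}$. The outer operator involves only frequencies $O(|k|)$, so (\ref{Q}) gives $\|\cC^{nr}_k\|_P\lesssim|k|^{2-\alpha+}M^{-\nu\e}$. Next, $\sum|a/\Phi|\lesssim|k|^{1-\alpha}M^{1-\alpha+}$, which suffices for $Z'$. A factor $v$ can occur only with frequency $O(|k|)$. Therefore
$$\|E'_k\|_P\lesssim|k|^{1-\alpha}M^{1-\alpha+}\big(|k|+M^{2-\alpha}\big)M^{\gamma}\lesssim M^{3-2\alpha+\gamma+}.$$

{\bf The resonant terms.} Now the inner pair consists of $k$ and $-l$, where $l=k_1$. In each of the three cases every factor $w$ has frequency of size $M$, and $\sum|a|\lesssim M^{2-\alpha+}$. Replacing $w$ by $v=w+z$ therefore causes an error $O(M^{3-2\alpha+\gamma+})$.

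After this replacement fix $l\ne0,\pm k$ with $\max(|k|,|l|,|k-l|)>K$. The pair $(l,k-l)$ belongs to $\cL\cup\cH$, or else $(k-l,l)\in\cL$. In the first case the term comes from $2\cN(v,B(v,v))$, and in the second from $-2B(\cN(v,v),v)$. Since $\Omega(k,-l)=-\Omega(l,k-l)$, the coefficient of $v_lv_{-l}v_k$ is in both cases
$$\frac{4ik(k-l)}{\Omega(l,k-l)}\chi_k^2\chi_l^2\chi_{k-l}^2=\frac{4iq(k,l)}l .$$
So these terms cancel against $i\Theta(v)v$. There remain the terms with $l=\pm k$ and $|k|>K$, which are $O(|k|^{1-\alpha+})$, and terms with $|k|,|l|\le K$, which are covered by Lemma \ref{time}(b). $\Box$

\medskip
For odd sequences $\theta$ put $\|\theta\|=\sup_k|k|^\gamma\|\theta_k\|_P$. By Lemma \ref{res}(c) we can fix $C_0$ such that
$$\sum_{l\geq1}|c(k,l)|l^{2s}\le C_0|k|^{2-\alpha+2s}\qquad\mbox{for }0\le s\le s_0 .$$

\begin{prop}\label{core}
Let $0\le s\le s_0$, let $R$ be large, and let $\delta\le R^{-C}$ with a sufficiently large $C$. Let $u_0$ and $\Theta^0$ be real, with
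$$|u_{0,k}|\le R|k|^s,\qquad|\Theta^0_k|\le C_0R^2|k|^{2-\alpha+2s}.$$
For $\|\theta\|<R^{-3}$, equation (\ref{mod}) has a solution $v=w+z$ on $I$ with $\|(w,z)\|_X\le R^4$. It depends holomorphically on $\theta$, and $v_{-k}=\overline{v_k}$ if $\theta$ is real. Moreover:
\begin{enumerate}
\item[(i)] $\big\|v_kv_{-k}-|u_{0,k}|^2\big\|_A\le R^{-10}|k|^{3-2\alpha+3\gamma}$.
\item[(ii)] For $n\ge n(k,R)$, the part of $\cN(v,v)_k$ with $\max(|k_1|,|k_2|)>n$ has $P$-norm at most $C(k,R)n^{-\nu\e}$.
\item[(iii)] Let $(N,u_0,\Theta^0)$ and $(N',u_0',\Theta^{0\prime})$ run through two admissible sequences, possibly with two different fixed cutoffs $\chi$. Suppose that $N,N'\to\infty$ and that $u_{0,k}-u'_{0,k}\to0$ and $\Theta^0_k-\Theta^{0\prime}_k\to0$ for each $k$. Then the difference of the solutions tends to $0$ in $X$, uniformly in $\theta$.
\end{enumerate}
\end{prop}

{\bf Proof:} Choose $K$ as a power of $R$, and then $C$, so that $\zeta\le R^{-40}$. For $\|(w,z)\|_X\le R^4$ define $\mathcal T(w,z)=(\tilde w,Z)$, where
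\begin{equation}\label{tw}
\partial_t\tilde w=i\Theta^0\tilde w+i\theta w+i(\Theta^0+\theta)Z+\cC^{nr}+E,\qquad\tilde w(0)=u_0-Z(0).
\end{equation}
A fixed point satisfies $z=Z$ and (\ref{weq}), so it solves (\ref{mod}). The expressions in Proposition \ref{est} are polynomials of degree at most four in $(w,z)$. Thus on our ball its bounds, and the corresponding Lipschitz bounds, hold with $R^{-24}$ in place of $\zeta$.

The difference $y=\tilde w-Z'$ satisfies
\begin{equation}\label{y}
\dot y=i\Theta^0y+i\theta w+i\Theta^0Z'+i(\Theta^0+\theta)Z+E+E'.
\end{equation}
By the choice of $s_0$,
$$|k|^s\|e^{\pm it\Theta^0_k}\|_A\lesssim R^{2\e}|k|^{\e/2-s_0}.$$
Duhamel's formula for (\ref{y}) and Lemma \ref{time}(a),(c) now give
$$\|\tilde w_k\|_A\lesssim|k|^{\e/2-s_0}\big(R^{1+2\e}+R^{4\e-3}\|(w,z)\|_X+R^{-20}\big).$$
Inserting this in (\ref{tw}) yields $\|\partial_t\tilde w_k\|_P\lesssim R^{3+4\e}|k|^{2-\alpha+\gamma}$. The same computation for differences gives the Lipschitz constant $O(R^{4\e-1})$. Hence $\mathcal T$ is a contraction of the ball. It is a polynomial in $(w,z,\theta)$, so the fixed point is holomorphic in $\theta$. For real $\theta$ the map $\mathcal T$ commutes with $(w_k,z_k)\mapsto(\overline{w_{-k}},\overline{z_{-k}})$.

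(i) At the fixed point (\ref{y}) becomes $\dot y=i(\Theta^0+\theta)y+E''$, with
$$E''=i(\Theta^0+\theta)(Z+Z')+E+E',\qquad\|E''_k\|_P\lesssim R^{-22}|k|^{3-2\alpha+2\gamma}.$$
Since $\Theta^0+\theta$ is odd, $\partial_t(y_ky_{-k})=y_{-k}E''_k+y_kE''_{-k}$. Now use Lemma \ref{time}(c) and $v-y=Z+Z'$.

(ii) For large $n$ the pairs in question belong to $\cH$, and
$$\cN_\cH(v,v)=\cN_\cH(w,w)+2\cN_\cH(w,Z)+\cN_\cH(Z,Z).$$
The block estimates in the proof of Proposition \ref{est} cover everything except the main resonant part
$$iv_k\sum_{\max(|l|,|k-l|)>n}\frac{4q(k,l)}l\,v_lv_{-l}.$$
This equals $iv_k\sum_{l>n}c(k,l)v_lv_{-l}$ up to $O(|k|)$ terms with coefficients $O(n^{1-\alpha})$. By Lemma \ref{res}(c) its norm is at most $C(k,R)n^{1-\alpha+}$.

(iii) By Proposition \ref{est} and the spare powers of $|k|$ above, the terms of $\mathcal T$ containing a frequency larger than $n$ have $X$-norm $O(R^Cn^{-c})$ for some $c>0$. This holds uniformly in the parameters. There are only finitely many other terms, and their coefficients for the two sequences have difference tending to $0$. So $\mathcal T-\mathcal T'\to0$ uniformly on the ball and in $\theta$, and the same follows for the fixed points. $\Box$

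\section{Proof of Theorem \ref{T1}}

By the symmetry $(x,t)\mapsto(-x,-t)$ it suffices to consider positive times. We may assume that $R$ is large. Take $\Theta^0=\Theta(u_0)$. With $v$ from Proposition \ref{core} define
$$\cF(\theta)=\Theta(v)-\Theta^0 .$$
This map is holomorphic for $\|\theta\|<R^{-3}$ and preserves real sequences. By Proposition \ref{core}(i) and Lemma \ref{res}(c),
\begin{equation}\label{F}
\|\cF(\theta)_k\|_P\lesssim R^{-10}\sum_{l\ge1}\frac{|k|\,l^{3-2\alpha+3\gamma}}{\max(|k|,l)^\alpha}\lesssim R^{-10}|k|^{5-3\alpha+3\gamma}.
\end{equation}
Since $5-3\alpha+3\gamma<-\gamma$, we get $\|\cF(\theta)\|\lesssim R^{-10}$. By Cauchy's estimate $\cF$ is a contraction of the ball $\|\theta\|\le R^{-3}/2$. Its fixed point is real, and the corresponding $v$ solves $\dot v=\cN(v,v)$. Thus $u^N_k=e^{it\omega(k)}v_k$, and (i) gives $|u^N_k(t)|\le|u_{0,k}|+1$.

Now let $N,N'\to\infty$ and $u_0-u'_0\to0$ coefficientwise within the ball of radius $R$. Then $\Theta^0-\Theta^{0\prime}\to0$ coefficientwise. The series in (\ref{F}) converges uniformly in the parameters, and there is a spare power of $|k|$. Hence Proposition \ref{core}(iii) implies $\|\cF(\theta)-\cF'(\theta)\|\to0$ uniformly in $\theta$. So the differences of the fixed points, and of the solutions, tend to $0$. Together with the bound on $|u^N_k|$ this proves that $u^N$ converges in $C^0(I,H^\sigma)$ and that the limit depends continuously on $u_0$.

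By Proposition \ref{core}(ii) and Lemma \ref{time}(c), the frequencies larger than $n$ contribute $O(n^{-\nu\e})$ to the Duhamel formula for $u^N_k$, uniformly in $N$. Letting $N\to\infty$ and then $n\to\infty$ gives (\ref{sol}).

For smooth $u_0$ let $U$ be the global smooth solution \cite{MV}. Integration by parts gives
$$\frac d{dt}\|u^N-U\|_{L^2}^2\lesssim\|U_x\|_{L^\infty}\|u^N-U\|^2_{L^2}+o(1)\|u^N-U\|_{L^2},$$
so the limit is $U$. Smooth functions are dense in the ball in the topology of $H^\sigma$. Hence the continuous extension is unique. $\Box$

\section{Proof of Theorem \ref{T2}}

We now take $\Theta^0_k=\sum_{l\ge1}c(k,l)$, the expectation of $\Theta_k(u_0)$. For $\alpha\le5/3$ the bound (\ref{F}) is of no use. We shall instead bound $\Theta(v)-\Theta^0$ for a discrete set of deterministic $\theta$ by invariance, and extend the bound to a complex ball by interpolation.

The Haar system on $I$ consists of the constant function $1$, which we attach to $J=I$, and of the functions equal to $1$ on the left half and $-1$ on the right half of a dyadic subinterval $J$. Denote its elements by $h_J$. Put $e_J=|J|^{4\e-1}h_J$ and $\|f\|_*=\|f\|_A+\|\dot f\|_P$.

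\begin{lemma}\label{haar}
We have $\|e_J\|_P\lesssim|J|^\e$. The coefficients of the expansion $f=\sum_Jf_Je_J$ satisfy
$$\sum_J|f_J|\lesssim\delta^{1/2}\|f\|_{L^2(I)}^{1-10\e}\|f\|_*^{10\e}.$$
\end{lemma}

{\bf Proof:} The first bound follows from $|\widehat{h_J}(\tau)|\lesssim\min(|J|,|\tau|^{-1})$.

Let $\|f\|_*=1$ and extend $f$ to $\R$ by Lemma \ref{time}(d) with $\Lambda=1$. The mass of the representing measure on $[j,j+1)$ is $O(p_j/\langle j\rangle)$, where $p_j\le\langle j\rangle^\e$ and $\sum_{|j|\le L}p_j\lesssim L^{1-2\e}$. Multiplying by a smooth cutoff in $t$ and using Plancherel's theorem, we get
$$\|f(\cdot+h)-f\|_{L^2(I)}^2\lesssim\sum_j\min(1,h\langle j\rangle)^2p_j^2\langle j\rangle^{-2}\lesssim h .$$
As $f_J=|J|^{-4\e}\int fh_J$, the intervals of length $h$ contribute at most a constant times
$$h^{-4\e}\delta^{1/2}\min(\|f\|_{L^2},h^{1/2})\le\delta^{1/2}h^\e\|f\|_{L^2}^{1-10\e}.$$
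The constant function obeys the same bound with $h=\delta$. Now sum over $h=2^{-j}\delta$. $\Box$

\begin{lemma}\label{newton}
Let $p$ be a polynomial of degree at most $D$ on $\mathbb C^d$ with values in a Banach space. If $\|x\|_{\ell^1}\le r$, then
$$\|p(x)\|\le8^D\max\big\{\|p(r\beta/D)\|:\ \beta\in\mathbb N_0^d,\ |\beta|\le D\big\}.$$
\end{lemma}

{\bf Proof:} Let $y=Dx/r$. Newton's formula with step $r/D$ reads
$$p(x)=\sum_{|\beta|\le D}\binom y\beta\Delta^\beta p(0),$$
and $\|\Delta^\beta p(0)\|$ is at most $2^{|\beta|}$ times the maximum above. The binomial series gives $\sum_\beta|\binom y\beta|2^{-|\beta|}\le\prod_j2^{|y_j|}\le2^D$. Finally, $2^{|\beta|}\le4^D2^{-|\beta|}$ for $|\beta|\le D$. $\Box$

\begin{prop}\label{good}
Let $0<s\le s_0$ and $\sigma<-\frac12-s$. Let $R$ be large and $\delta=R^{-C}$ with a sufficiently large $C$. There are measurable sets $\cG_N$ with $\mu(\cG_N^c)\lesssim e^{-cR^2}$, uniformly in $N$, which have the following properties.

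For $u_0\in\cG_N$ we have $|u^N_k(t)|\le R|k|^s+1$ on $I$, and Proposition \ref{core}(ii) applies to $u^N$. For every $\eta>0$ there are $\eta'>0$ and $N_0$ such that
$$N,N'\ge N_0,\quad u_0\in\cG_N,\quad u_0'\in\cG_{N'},\quad\|u_0-u_0'\|_{H^\sigma}\le\eta'$$
imply that the two truncated solutions differ by at most $\eta$ in $C^0(I,H^\sigma)$. The two truncations may use different fixed cutoffs $\chi$.
\end{prop}

{\bf Proof:} We first remove the data with $\|u_0\|_{\widehat{H^{-s,1}}}>R$. Their measure is at most $\sum_{k\geq1}e^{-R^2k^{2s}}\lesssim e^{-R^2}$.

{\bf Step 1: Coordinates for $\theta$.} For $n\ge1$ and each Haar function let
$$\theta^{n,J}_k=n^{-2\gamma}\,{\rm sgn}(k)\,1_{\{|k|\le n\}}\,e_J .$$
Then $\|\theta^{n,J}\|\lesssim n^{-\gamma}|J|^\e$. For complex $x\in\ell^1$ put $\theta(x)=\sum x_{n,J}\theta^{n,J}$. Choose $r_0\sim R^{-3}$ such that $\|\theta(x)\|\le R^{-3}/2$ for $\|x\|_{\ell^1}\le r_0$. Let $v$ be the solution of Proposition \ref{core} for $\theta(x)$.

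For dyadic $M\geq1$ and $n\ge1$ define
$$\cF^M_n=\sum_{l\geq1:\ M\le\max(n,l)<2M}c(n,l)(v_lv_{-l}-1),\qquad d^M_n=\cF^M_n-\cF^M_{n+1}.$$
Then $d^M_n=0$ for $n\ge2M$, and
\begin{equation}\label{sum}
\Theta_k(v)-\Theta^0_k={\rm sgn}(k)\sum_M\sum_{n\ge|k|}d^M_n .
\end{equation}
Write $d^M_n=\sum_{l<2M}b_{n,l}(v_lv_{-l}-1)$. By Lemma \ref{res}(c), $b_{n,l}=O(M^{-\alpha})$, except for $n=M-1$ and $n=2M-1$, where $b_{n,l}=O(M^{1-\alpha})$. Hence
\begin{equation}\label{b}
\sum_n\Big(\sum_lb_{n,l}^2\Big)^{1/2}\lesssim M^{-\nu},\qquad\sum_n\|d^M_n\|_*\lesssim R^8M^3 .
\end{equation}
The second bound uses $\|(w,z)\|_X\le R^4$ and holds for all $\|\theta\|<R^{-3}$. We regard $f_M(x)=(d^M_n)_n$ as a holomorphic function with values in $\ell^1_nL^2(I)$.

{\bf Step 2: One deterministic $x$.} Let $x$ be real and finitely supported. Then $\theta(x)$ is real and bounded, and (\ref{mod}) is a finite system of ordinary differential equations together with deterministic rotations of the remaining modes. The vector field $\cN(v,v)$ is divergence free and conserves $\sum_{\chi_k\ne0}|v_k|^2$. The same is true for the last term of (\ref{mod}), because it rotates each mode at a speed which depends only on $t$ and the moduli. So the flow of (\ref{mod}) is global and preserves $\mu$. This flow defines $f_M(x)$ for all data.

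For $p\ge2$ we have the standard moment bound $\|\sum_lb_l(|g_l|^2-1)\|_{L^p(\mu)}\lesssim p\|b\|_{\ell^2}$. Minkowski's inequality, the invariance of $\mu$ and (\ref{b}) show that $\|f_M(x)\|$ has $L^p(\mu)$-norm $O(pM^{-\nu})$. Consequently
\begin{equation}\label{tail}
\mu\big(\|f_M(x)\|>R^2M^{-3\nu/4}\big)\lesssim\exp(-cR^2M^{\nu/4}).
\end{equation}

{\bf Step 3: All $x$ in a ball.} Let $\kappa>0$ be a small constant and $r=\kappa r_0$. Let $D$ be the least positive integer with $\kappa^D\le M^{-4}$. We fix $\kappa$ so small that $8^D\le8M^{\nu/8}$ for all $M$.

Let $\mathcal A_M$ be the set of indices with $n^{-\gamma}|J|^\e\ge M^{-4}$. It has $O(M^C)$ elements, with $C$ depending on $\gamma$ and $\e$. So there are at most $\exp(C\log^2(2M))$ points $x=r\beta/D$ with $\beta\in\mathbb N_0^{\mathcal A_M}$ and $|\beta|\le D$. We define $\cG_N$ by also removing the events in (\ref{tail}) for all $M$ and all these points. The total measure removed is $O(e^{-cR^2})$, with a smaller $c$.

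Let $u_0\in\cG_N$ and $\|x\|_{\ell^1}\le r$. By (\ref{b}) and Cauchy's estimate in $\theta$, deleting the coordinates of $x$ outside $\mathcal A_M$ changes $f_M(x)$ by $O(R^8M^{-1})$. In the remaining variables, $f_M$ differs on this ball from its Taylor polynomial of degree $D$ by $O(R^8M^3\kappa^D)=O(R^8M^{-1})$. Applying Lemma \ref{newton} to that polynomial, we find
\begin{equation}\label{unif}
\sup_{\|x\|_{\ell^1}\le r}\|f_M(x)\|\lesssim M^{\nu/8}\big(R^2M^{-3\nu/4}+R^8M^{-1}\big)\lesssim R^8M^{-\nu/2}.
\end{equation}

{\bf Step 4: The fixed point.} Let $G^M(x)_{n,J}$ be $n^{2\gamma}$ times the $J$-th coefficient of $d^M_n$ in Lemma \ref{haar}, and let $G=\sum_MG^M$. By (\ref{sum}),
$$\theta(G(x))=\Theta(v)-\Theta^0 .$$
Lemma \ref{haar}, H\"older's inequality, (\ref{b}) and (\ref{unif}) give, for $\|x\|_{\ell^1}\le r$,
\begin{equation}\label{GM}
\|G^M(x)\|_{\ell^1}\lesssim\delta^{1/2}R^8M^{2\gamma-(1-10\e)\nu/2+30\e}\le\delta^{1/2}R^8M^{-\nu/4}.
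\end{equation}
If the exponent in $\delta=R^{-C}$ is large, $G$ maps the complex ball of radius $r$ holomorphically into the ball of radius $r/10$. By Cauchy's estimate it is a contraction of the ball of radius $r/2$. It preserves real sequences, so its fixed point is real. The corresponding $v$ solves $\dot v=\cN(v,v)$, and therefore $u^N_k=e^{it\omega(k)}v_k$. Parts (i) and (ii) of Proposition \ref{core} give the first two assertions.

Finally let $N,N'\to\infty$ and $\|u_0-u_0'\|_{H^\sigma}\to0$, with $u_0\in\cG_N$ and $u_0'\in\cG_{N'}$. Then $\Theta^0-\Theta^{0\prime}\to0$ coefficientwise. By Proposition \ref{core}(iii) and Lemma \ref{haar}, the difference of the two maps $G^M$ tends to $0$ uniformly on the ball, for each $M$. By (\ref{GM}) the same holds for the two maps $G$. Hence the difference of the fixed points tends to $0$, and so does the difference of the solutions in $X$. With the bound on $|u^N_k|$ we obtain convergence in $C^0(I,H^\sigma)$. This proves the last assertion. $\Box$

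\medskip
{\bf Proof of Theorem \ref{T2}:} Again it suffices to consider positive times. Given $\sigma<-1/2$, choose $0<s\le s_0$ with $\sigma<-1/2-s$. The flow $S^N_t$ of (\ref{trunc}) preserves $\mu$. Let $\Sigma_N$ be the event that $u^N(j\delta)\in\cG_N$ for all integers $0\le j\le T/\delta$. Then
$$\mu(\Sigma_N^c)\lesssim(1+T)R^Ce^{-cR^2}.$$
Fix $R$ and $\eta>0$. Applying Proposition \ref{good} on each of the finitely many intervals, we see that for all large $N,N'$
$$\sup_{0\le t\le T}\|u^N(t)-u^{N'}(t)\|_{H^\sigma}\le\eta\qquad\mbox{on }\Sigma_N\cap\Sigma_{N'} .$$
Since $R$ is arbitrary, $u^N$ is Cauchy in probability. The same argument with two cutoffs shows that the limit $u(t)=S_tu_0$ does not depend on $\chi$. Each $u^N(t)$ has law $\mu$, hence so has $u(t)$.

Choose a subsequence which converges almost surely. The data which belong to $\Sigma_N$ for infinitely many $N$ of this subsequence have measure at least $1-O((1+T)R^Ce^{-cR^2})$. For these data we sum Proposition \ref{core}(ii) over the time steps and obtain (\ref{sol}) as in Section 4. Letting $R\to\infty$ shows that (\ref{sol}) holds almost surely.

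It remains to prove the group property. Since $S^N_{t'}u_0$ has law $\mu$, the difference $S^N_tS^N_{t'}u_0-S_tS^N_{t'}u_0$ tends to $0$ in probability. By Lusin's theorem $S_t$ is continuous on compact sets of measure arbitrarily close to one. Both $S^N_{t'}u_0$ and $S_{t'}u_0$ have law $\mu$, so $S_tS^N_{t'}u_0\to S_tS_{t'}u_0$ in probability. Passing to the limit in $S^N_tS^N_{t'}=S^N_{t+t'}$ completes the proof. $\Box$

\end{document}
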